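\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Harm}{\mathrm{Harm}}

\title{Coherent configurations and the strength of spherical designs with few inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suda proved that a union of spherical $t_j$-designs $X_j$ carries a coherent configuration when $t_j\geq 2s_{i,j}-2$, where $s_{i,j}$ counts the nontrivial inner products between $X_i$ and $X_j$. He lowered this threshold by one or two when certain intersection numbers are known.
We extend his conditions to a criterion for every strength. We also lower the unconditional threshold to $s_{i,j}+O(\log s_{i,j})$, which is optimal apart from the logarithmic term.
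The reason is that a spherical $t$-design of degree $s$ in dimension $d\geq3$ satisfies $t\leq s+O(\log s)$, uniformly in $d$.
For $d\geq3$ we further show that $t\geq 2s-2$ forces $s\leq18$, and that $t\geq2s-1$ forces $s\leq6$. The Leech lattice attains the last bound.
\end{abstract}

\section{Introduction}
The strength $t$ and the degree $s$ of a finite subset of $S^{d-1}$ satisfy $t\leq 2s$, and the set carries an association scheme once $t\geq2s-2$. Both facts are due to Delsarte-Goethals-Seidel \cite{DGS}. Bannai-Bannai \cite{BB} added the antipodal case $t=2s-3$.

Suda \cite[Theorem 2.6]{S} extended these results to unions of designs, with the coherent configurations of Higman \cite{Hig} in place of association schemes. His theorem applies when every defect $s_{i,j}+s_{j,k}-2-t_j$ is at most $2$, and it needs known intersection numbers when a defect is positive. Later work gave a version for Euclidean designs \cite{BB2}, the $Q$-polynomial property \cite{S2}, and applications to $5$-designs \cite{SXY}.

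As far as we know, it has been open whether these hypotheses allow arbitrarily large $s$ when $d\geq3$. Bannai-Damerell \cite{BD1,BD2} bounded the strength of tight designs. Boyvalenkov-Nozaki-Safaei \cite{BNS} proved that the inner products are rational if $t\geq 2s-2$ and $s\geq3$, except for the icosahedron. Lansdown-Martin-Munemasa-Suda-Tanaka \cite{LMMST} obtained $t\leq5$ for embeddings of $P$- and $Q$-polynomial schemes with at least three classes. For fixed $d$ one can use estimates for distinct distances \cite{SV}, so the difficulty lies in uniformity in $d$.

In Section 2, we give a criterion for coherence that allows any defect, and a sufficient condition with threshold $s_{i,j}+O(\log s_{i,j})$ that needs no intersection numbers. The latter rests on a nonexistence theorem: for $d\geq3$ the difference $t-s$ is $O(\log s)$, so the newly covered range contains only regular polygons. It also follows that, for $d\geq3$, Suda's hypotheses force $s_{i,j}\leq30$.

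In Sections 3--5, we prove the bound on $t-s$. We first show that the squared inner products are rational as soon as $t\geq s+30$, and then count zeros $3$-adically.

In Section 6, we consider sharp configurations, that is, the case $t\geq2s-1$. A $2$-adic argument gives the optimal bound $s\leq6$. We have not reached this bound for $t=2s-2$, where the cases $7\leq s\leq18$ are left open.

\section{Unions of spherical designs}
Let $d\geq2$ and $t\geq1$. A finite nonempty set $X\subset S^{d-1}$ is a $t$-design if each polynomial of degree at most $t$ has the same mean on $X$ as on $S^{d-1}$. Put
$$A(X,Y)=\{\langle x,y\rangle\mid x\in X,\ y\in Y\}\setminus\{\pm1\},\qquad A(X)=A(X,X).$$
The degree $s$ of $X$ is the number of inner products of distinct points. It equals $|A(X)|$ or $|A(X)|+1$.

Let $\{X_i\}$ be a finite family in which $X_i\subset S^{d-1}$ is a $t_i$-design. As in \cite{S}, we assume for each sign that $X_i$ and $\pm X_j$ are equal or disjoint. Put
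\begin{gather*}
s_{i,j}=|A(X_i,X_j)|,\qquad r_{i,j,k}=s_{i,j}+s_{j,k}-2-t_j,\\
R_{i,k}^\gamma=\{(x,y)\in X_i\times X_k\mid\langle x,y\rangle=\gamma\},\\
p_{\alpha,\beta}^j(x,y)=|\{z\in X_j\mid\langle x,z\rangle=\alpha,\ \langle z,y\rangle=\beta\}|.
\end{gather*}
Let $\mathcal C$ be the disjoint union of the $X_i$, equipped with the nonempty relations $R_{i,k}^\gamma$. It is a coherent configuration exactly when every $p_{\alpha,\beta}^j$ is constant on every $R_{i,k}^\gamma$. By our assumption this holds automatically if $\alpha$ or $\beta$ is $\pm1$. Let $C_{i,j,k}^\gamma$ be the set of pairs $(\alpha,\beta)\in A(X_i,X_j)\times A(X_j,X_k)$ for which it holds.

The following form of the classical Cayley-Bacharach duality replaces the determinants of \cite{S}.

\begin{lemma}\label{grid}
Let $A,B\subset\mathbb R$ have $a,b$ elements, and let $F,H$ be the monic polynomials with these sets of simple zeros. Suppose that $D:A\times B\to\mathbb R$ satisfies $\sum D(\alpha,\beta)\alpha^l\beta^m=0$ whenever $l+m\leq t$. Then
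$$D(\alpha,\beta)=\frac{g(\alpha,\beta)}{F'(\alpha)H'(\beta)}$$
for a polynomial $g(u,v)$ with $\deg_ug<a$, $\deg_vg<b$ and $\deg g<a+b-2-t$.
\end{lemma}
\begin{proof}
Interpolation gives $g$ with the first two degree bounds. If $g\neq0$, take a monomial $u^lv^m$ of largest total degree in $g$. The sum $\sum_{\alpha}\alpha^c/F'(\alpha)$ is $0$ for $c<a-1$ and is $1$ for $c=a-1$, and likewise for $H$. Hence $\sum D(\alpha,\beta)\alpha^{a-1-l}\beta^{b-1-m}$ equals the coefficient of $u^lv^m$ in $g$. This is nonzero, so $a+b-2-l-m>t$.
\end{proof}

Put $\psi(0)=0$ and
$$\psi(n)=\min\Bigl\{\frac{3n+10}{4},\ 31+80\log_3n\Bigr\}\qquad(n\geq1).$$
The next theorem is proved in Sections 3--5.

\begin{theorem}\label{strength}
Let $d\geq3$, and let $X\subset S^{d-1}$ be a $t$-design of degree $s$. Then
$$t\leq s+\psi(|A(X)|).$$
\end{theorem}

We now state our main theorem.

\begin{theorem}\label{main}
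Each of the following conditions implies that $\mathcal C$ is a coherent configuration.
\begin{enumerate}
\item For all $i,j,k,\gamma$ with $R_{i,k}^\gamma\neq\emptyset$, no nonzero real polynomial $g(u,v)$ with $\deg g<r_{i,j,k}$, $\deg_ug<s_{i,j}$ and $\deg_vg<s_{j,k}$ vanishes on $C_{i,j,k}^\gamma$.
\item For each pair $i,j$, either $t_j\geq2s_{i,j}-2$ or $t_j>s_{i,j}+1+\psi(s_{i,j})$.
\end{enumerate}
Condition $(1)$ is also necessary. Moreover, if $d\geq3$ and $r_{i,j,k}\leq r$ for all $i,j,k$, then $s_{i,j}\leq22+4r$ and $t_j\leq42+7r$ for all $i,j$.
\end{theorem}
\begin{proof}
Assume (1). Take $(x,y),(x',y')\in R_{i,k}^\gamma$, and put
$$D(\alpha,\beta)=p_{\alpha,\beta}^j(x,y)-p_{\alpha,\beta}^j(x',y').$$
For $l+m\leq t_j$, the mean of $\langle x,z\rangle^l\langle z,y\rangle^m$ over $z\in X_j$ is an integral over the sphere, so it depends only on $\gamma$. Thus Lemma~\ref{grid} applies to $D$ on $A(X_i,X_j)\times A(X_j,X_k)$. The resulting $g$ vanishes on $C_{i,j,k}^\gamma$, so $D=0$. Conversely, if $\mathcal C$ is coherent, then $C_{i,j,k}^\gamma$ is the whole grid and (1) holds.

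Next we prove the last assertion. For $d\geq3$, Theorem~\ref{strength} gives $4t_j\leq7s_{j,j}+14$. Together with $t_j\geq2s_{j,j}-2-r$, this yields $s_{j,j}\leq22+4r$ and $t_j\leq42+7r$. Then $2s_{i,j}\leq t_j+2+r\leq44+8r$.

Finally assume (2). If the first alternative holds for all pairs, then all $r_{i,j,k}\leq0$ and (1) holds. Otherwise some pair satisfies $s_{i,j}+1+\psi(s_{i,j})<t_j\leq2s_{i,j}-3$, which forces $s_{i,j}\geq27$ and $t_j\geq51$. If $d\geq3$, Theorem~\ref{strength} excludes the second alternative for the pair $j,j$. Then $t_j\geq2s_{j,j}-2$, and $t_j\leq42$ as above, a contradiction. Hence $d=2$.

For any $l$ we have $t_j\leq2s_{l,j}+1$. To see this, average $(1-u^2)\prod_{\alpha\in A(X_l,X_j)}(u-\alpha)^2$, with $u=\langle x,z\rangle$ and $x\in X_l$, over $z\in X_j$. So $s_{l,j}\geq25$, and (2) gives $t_l>25$. Using (2) again, we get $t_l\geq s_{k,l}+1$ for all $k,l$.

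In particular $|X_l|\leq2s_{l,l}+2\leq2t_l$. A $t$-design on the circle with at most $2t+1$ points is a regular polygon \cite{Hong}. So $X_l$ is a regular $N_l$-gon with $N_l>t_l$. The oriented angles from $X_k$ to $X_l$ form a coset of $(2\pi/L)\Z$, where $L=\operatorname{lcm}(N_k,N_l)$. Therefore $L/2-1\leq s_{k,l}\leq N_l-2$. This gives $L=N_l$, and by symmetry $L=N_k$.

The coset is stable under negation, since otherwise $s_{k,l}=L$. Hence all the polygons have the same dihedral symmetry group. The relations of $\mathcal C$ are the orbits of this group on the sets $X_k\times X_l$, so $\mathcal C$ is coherent.
\end{proof}

Suda's three conditions are special cases of (1). If $r_{i,j,k}\leq0$, there is nothing to check. If $r_{i,j,k}=1$, one constant intersection number suffices. If $r_{i,j,k}=2$, any three noncollinear pairs suffice, in particular his $(\alpha,\beta),(\alpha,\beta'),(\alpha',\beta)$. The values $\gamma=\pm1$ need no hypothesis in this range, because then $t_j\geq s_{i,j}-1$ and the moment equations determine all the numbers. For a larger defect $r\leq\min\{s_{i,j},s_{j,k}\}$, the $\binom{r+1}2$ pairs $(\alpha_l,\beta_m)$ with $l,m\geq1$ and $l+m\leq r+1$ suffice, for any numbering of the inner products.

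The threshold in (2) cannot be lowered to $t_j\geq s_{i,j}-1$. Take two regular $N$-gons, $N\geq3$, differing by a rotation through an irrational multiple of $\pi$. Then $t_1=t_2=N-1$ and $s_{1,2}=N$. The relations between the polygons are matchings, and two of them compose to the rotation of $X_1$ through $2\pi/N$. All relations on $X_1$ are symmetric, so $\mathcal C$ is not coherent.

\section{Galois conjugates of spherical designs}
In Sections 3--5, $X\subset S^{d-1}$ is a $t$-design of degree $s$, with $d\geq3$, and $k=t-s$. Let $\mu$ and $\nu$ be the distributions of the inner product of two independent uniform points of $S^{d-1}$ and of $X$, respectively. Their moments agree up to degree $t$.

In this section we assume $k\geq4$. Since $t\leq2s$, we have $2k\leq t$. We let the Galois group act on idempotents, as in \cite{MW,BNS}, although $X$ need not carry an association scheme.

Let $\Harm_l$ be the space of harmonic forms of degree $l$. Its dimension $h_l$ is strictly increasing in $l$. Let $Q_l$ be the Gegenbauer polynomial with $Q_l(1)=h_l$, and put
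$$E_l=|X|^{-1}\bigl(Q_l(\langle x,y\rangle)\bigr)_{x,y\in X}.$$
By \cite[Section 5]{DGS}, $E_lE_m=\delta_{l,m}E_l$ for $l+m\leq t$. A polynomial of degree at most $t/2$ that vanishes on $X$ vanishes on the sphere. For $2l\leq t$, $E_l$ is the orthogonal projection onto the space $U_l=\Harm_l|_X$, of dimension $h_l$.

Let $A_\alpha$ be the adjacency matrix of the inner product $\alpha$, including $\alpha=1$. The span $\mathcal A$ of these matrices is also spanned by $E_0,\dots,E_s$. Hence $\mathcal A$ acts by scalars on $U_l$ for $l\leq k$. Taking traces shows that $A_\alpha$ acts on $U_1$ by $|X|\nu(\{\alpha\})\alpha$. So every $\alpha$ is a totally real algebraic number.

Fix $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$. For $l\leq k$, the matrix $E_l^\sigma\in\mathcal A$ is the orthogonal projection onto a space $V_l$ of dimension $h_l$, on which $\mathcal A$ acts by scalars. We use three consequences.
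\begin{itemize}
\item[(a)] If $2m\leq t$, then $V_l\subset U_m$ or $V_l\perp U_m$.
\item[(b)] If $m\leq k$ and $V_l\subset U_m$, then $V_l=U_m$ and $l=m$.
\item[(c)] If $l\geq1$, $4m\leq t$ and $V_l\subset U_m$, then $V_2\subset U_{m'}$ for some $m'\leq2m$.
\end{itemize}
Indeed, $E_m$ is a scalar on $V_l$, and in (b) $E_l^\sigma$ is a scalar on $U_m$. For (c), the matrix $|X|E_1^\sigma/d$ is a Gram matrix of unit vectors in $\mathbb R^d$, so every $E_j^\sigma$ is positive semidefinite. The Gegenbauer coefficients of $Q_l^2$ are nonnegative, and that of $Q_2$ is positive. So $V_2$ lies in the column space of the entrywise square of $E_l^\sigma$, hence in $U_0+\dots+U_{2m}$. Now apply (a).

\begin{lemma}\label{laplace}
If $V_2\subset U_m$ and $4m\leq t$, then $V_2=U_2$.
\end{lemma}
\begin{proof}
We have $m\geq1$, since $V_2\perp V_0=U_0$. Put $P_l=Q_l/h_l$, and write $P_2^2=a+bP_2+cP_4$, where $c>0$. Lifting and rescaling an orthonormal basis of $V_2$, we obtain $\phi_i\in\Harm_m$ with
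$$\sum_i\phi_i(x)\phi_i(y)=P_2(\langle x,y\rangle^\sigma)\qquad(x,y\in X).$$
Then $\sum\phi_i^2=1$ on $X$, and hence on the sphere. Fix $x\in X$ and put $f=\sum\phi_i(x)\phi_i$. By the Cauchy-Schwarz inequality, $f$ attains its maximum $1$ on the sphere at $x$.

The function $y\mapsto P_4(\langle x,y\rangle^\sigma)$ is a nonzero element of $V_4$, and it is the restriction of $(f^2-a-bf)/c$. By (a), it is the restriction of some $f_4\in\Harm_{m'}$ with $m'\leq2m$. Thus $f^2=a+bf+cf_4$ on the sphere. The irreducible form $\langle y,y\rangle$ does not divide the harmonic form $f$. So $f^2$ has a nonzero component in $\Harm_{2m}$, and $m'=2m$.

Apply the spherical Laplacian at $x$, where the gradient of $f$ vanishes. With $\Lambda_m=m(m+d-2)$, we get $2\Lambda_m=b\Lambda_m+c\Lambda_{2m}$. The same computation for $P_2(\langle x,\cdot\rangle)$ gives $2\Lambda_2=b\Lambda_2+c\Lambda_4$. Since $d\geq3$, the ratio $\Lambda_{2m}/\Lambda_m$ is strictly increasing in $m$. Hence $m=2$.
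\end{proof}

\begin{theorem}\label{rational}
Let $\alpha\in A(X)$.
\begin{enumerate}
\item If $k\geq30$, then $\alpha^2\in\Q$.
\item If $k\geq10$ and $2k\geq s+6$, then $\alpha\in\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $V_2\neq U_2$ for some $\sigma$. By (a)--(c) and Lemma~\ref{laplace}, we have $V_l\perp U_m$ for $1\leq l\leq L$ and $0\leq m\leq M$, for each of the choices
$$(L,M)=(k,\lfloor t/8\rfloor),\qquad(L,M)=(\lfloor k/2\rfloor,k).$$
Since $\operatorname{tr}(E_l^\sigma E_m)=\int Q_l(u^\sigma)Q_m(u)\,d\nu(u)$, it follows that
$$\int f(u^\sigma,u)\,d\nu(u)=\iint f\,d\mu\,d\mu$$
for all $f$ of bidegree at most $(L,M)$. Apply this to squares. No nonzero real polynomial of bidegree at most $(L/2,M/2)$ can vanish at all the $s+1$ points $(u^\sigma,u)$, so
$$(\lfloor L/2\rfloor+1)(\lfloor M/2\rfloor+1)\leq s+1.$$
In case (1), the first choice makes the left side at least $t+1$. In case (2), the second makes it at least $(k+1)^2/8>2k-5\geq s+1$. Both are impossible. So $E_2^\sigma=E_2$ for every $\sigma$, and all $\alpha^2$ are rational.

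It remains to determine the signs in case (2). Let $B_\pm$ be the set of nonzero inner products $\alpha$ with $\alpha^\sigma=\pm\alpha$, and suppose that $B_-\neq\emptyset$. Then $V_1\neq U_1$. Let $l\leq k$ be the largest odd integer such that $V_j\neq U_j$ for all odd $j\leq l$. By (a) and (b), $\int(u^\sigma)^ju^m\,d\nu=0$ for odd $j\leq l$ and $m\leq k$. Hence
$$\int_{B_+}u^i\,d\nu=\int_{B_-}u^i\,d\nu=\frac12\int u^i\,d\mu\qquad(1\leq i\leq k+l).$$
Testing with $u^2\prod_{\alpha\in B_\pm}(u-\alpha)^2$ gives $2|B_\pm|\geq k+l-1$.

If $l+2\leq k$, then $E_{l+2}^\sigma=E_{l+2}$, so $B_-$ consists of nonzero roots of the odd polynomial $Q_{l+2}$. Then $|B_-|\leq l+1$, whence $l\geq k-3$. This inequality also holds if $l+2>k$. Therefore $s+1\geq|B_+|+|B_-|\geq2k-4$, a contradiction.
\end{proof}

\section{Differential forms over $3$-adic fields}
A form $(z-x)^{-2}u(z)\,dz$ with $u(x)\neq0$ has no residue at $x$ if $(u'/u)(x)=0$. This condition makes sense when $u$ contains factors $(z-a)^c$ with nonintegral $c$. It is preserved by fractional linear changes of coordinate. We show that such a form has almost as many zeros as double poles when the poles lie in a fixed $3$-adic field. The logarithmic loss is of the same kind as in Lenstra's bound for roots of lacunary polynomials \cite{Len}.

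Let $K$ be a finite extension of $\Q_3$, with prime element $\pi$, ramification index $e$, and residue field of order $q$. Normalize the valuation on $\overline K$ by $v(\pi)=1$. Put $\ell(0)=0$ and
$$\ell(n)=\max_{1\leq j\leq n}v(j)=e\lfloor\log_3n\rfloor\qquad(n\geq1).$$
For $K=\Q_3$ and $n\geq1$, we have $\ell(n)\leq(n-1)/2$.

We recall some facts on Newton polygons \cite[Chapter 6]{Rob}. Let $\mathcal B$ be the ring of power series over $K$ with bounded coefficients. For $0\neq f=\sum f_jz^j\in\mathcal B$, the number of zeros in the disc $v(z)>0$ is the least $j$ minimizing $v(f_j)$. For $r>0$ put $W_f(r)=\min_j(v(f_j)+jr)$, and put $W_{f/g}=W_f-W_g$. These functions are continuous and piecewise linear. Away from break points, the slope at $r$ is the number of zeros minus the number of poles in $v(z)>r$. On an annulus without poles, the same minimum formula holds for the Laurent expansion.

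In the next two lemmas, $x_1,\dots,x_n\in K$ are distinct and have positive valuation, and $R=\prod(z-x_i)$. The series $0\neq P\in\mathcal B$ has $\tau$ zeros in $v(z)>0$, none of them an $x_i$. We put $h=P/R^2$ and take $\lambda\in\Z_3$.

\begin{lemma}\label{rolle}
\begin{enumerate}
\item Suppose that all $x_i\neq0$ and that $z^{-\lambda-1}h\,dz$ has no residue at any $x_i$. If $n>\tau$, then $2n-\tau\leq j+v(j+\lambda)$ for some $1\leq j\leq n$.
\item Suppose that $h\,dz$ has no residue at any $x_i$. Then $n-\tau\leq1+\ell(n)$. In particular, $n\leq2\tau+1$ if $K=\Q_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\theta=z\frac d{dz}-\lambda$ and $m=2n-\tau$. The hypothesis says that the polar part of $h$ at $x_i$ is proportional to that of $\theta(1/(z-x_i))$. So $h-\theta g\in\mathcal B$ for some $g=\sum w_i/(z-x_i)$. On $0<v(z)<1$, write
$$h=\sum_jh_jz^j,\qquad g=\sum_{j\geq1}M_jz^{-j},\qquad M_j=\sum_iw_ix_i^{j-1}.$$
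Then $h_{-j}=-(j+\lambda)M_j$ for $j\geq1$. Since $z^{2n}/R^2\equiv1\pmod\pi$ coefficientwise, $h_{-m}$ has the least valuation among the $h_j$. Hence
$$v(M_m)\leq v(h_{-m})\leq v(j+\lambda)+v(M_j)\qquad(j\geq1).$$
It follows that
\begin{equation}\label{key}
v(M_j)-j\leq v(M_m)-m\quad\Longrightarrow\quad m\leq j+v(j+\lambda).
\end{equation}
The sequence $\pi^{-j}M_j$ satisfies a monic linear recurrence of order $n$ with integral coefficients. So $v(M_j)-j$ attains its minimum at some $j\leq n$, and (1) follows.

(2) Here $h-g'\in\mathcal B$ for some $g$ of the same shape. We may assume $n>\tau+1$. The argument above applies to $zh$, with $\lambda=0$ and with $\tau+1$ in place of $\tau$. It gives $2n-\tau-1\leq n+\ell(n)$.
\end{proof}

Part (1) says nothing when some $j+\lambda$ is highly divisible by $3$. The next lemma covers this case, and it is the source of the uniformity in $d$.

\begin{lemma}\label{singular}
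Suppose that all $x_i\neq0$ and that $z^{-\lambda-1}h\,dz$ has no residue at any $x_i$. Then $n-\tau\leq q-1+(q+2)\ell(n)$. If $K=\Q_3$, then also $n\leq4\tau+3$.
\end{lemma}
\begin{proof}
Put $\delta=n-\tau$ and $L=\ell(n)$. Both claims are clear if $\delta\leq L$, so assume $\delta>L$. We keep the notation of the preceding proof. There is $1\leq J\leq n$ with $v(J+\lambda)\geq\delta>L$. Consequently
\begin{equation}\label{near}
v(j+\lambda)=v(j-J)\leq L\qquad(0<|j-J|\leq n).
\end{equation}
Order the points so that $v(x_1)\geq\dots\geq v(x_n)$, and put $\rho=v(x_J)$. Let the disc $v(z)\geq\rho$ contain $N$ of the $x_i$ and $Z$ zeros of $P$. Then $N\geq J$.

We first bound $Z$ from below. Let $c$ run over representatives of the residue field, including $0$. Let the disc $v(z-c\pi^\rho)>\rho$ contain $n_c$ of the $x_i$ and $\tau_c$ zeros of $P$. In the coordinate $z'$ given by $z=\pi^\rho(c+z')$, the factors of $R$ with roots outside this disc are units of $\mathcal B$. For $c\neq0$, so is $(1+z'/c)^{-\lambda-1}$, and Lemma~\ref{rolle}(2) gives $n_c-\tau_c\leq1+L$. For $c=0$ we have $n_0<J$. By Lemma~\ref{rolle}(1) and \eqref{near}, either $n_0\leq\tau_0$ or
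\begin{equation}\label{inner}
n_0-\tau_0\leq v(J-j)-(n_0-j)\quad\text{for some }1\leq j\leq n_0.
\end{equation}
In both cases $n_0-\tau_0\leq L$. Summing over $c$, we obtain
\begin{equation}\label{lower}
Z\geq N-(q-1)-qL.
\end{equation}

Next put $\tilde g=g-M_Jz^{-J}=S/(z^JR)$, where $S$ is a polynomial. It is nonzero because $m>J$ and $M_m\neq0$. Let $j^*$ be the least $j\neq J$ minimizing $v(M_j)-j$ among the indices other than $J$. The slope of $W_{\tilde g}$ just to the left of $1$ is $-j^*$. Thus $S$ has $J-\gamma$ zeros in $v(z)\geq1$, where $\gamma=j^*-n$. In particular $\gamma\leq J$, so \eqref{near} applies to $j^*$. By \eqref{key},
\begin{equation}\label{gamma}
\delta-L\leq\gamma\leq J.
\end{equation}

Suppose for the moment that $K=\Q_3$. Then $N-n_0\leq2+2(\tau-\tau_0)$ by Lemma~\ref{rolle}(2). Since $\ell$ increases by at most $1$ at each step, \eqref{inner} gives $n_0-\tau_0\leq\ell(J-n_0)\leq\ell(2\tau+2)$. With \eqref{gamma} and $J\leq N$, this yields
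$$n-\ell(n)\leq3\tau+2+\ell(2\tau+2).$$
The left side is nondecreasing in $n$. If $n\geq4\tau+4$, we would get $\tau+2\leq\ell(4\tau+4)+\ell(2\tau+2)$. This fails for $\tau=1$ by inspection, and for all other $\tau$ because $3^{\tau+2}>8(\tau+1)^2$. The second claim is proved.

Return to general $K$. By \eqref{lower}, it suffices to prove
\begin{equation}\label{upper}
Z\leq N-\delta+2L.
\end{equation}
If $\rho=1$, then $N=n$ and this is clear. Let $\rho\geq2$. On $(1,\rho)$ the disc $v(z)>r$ contains between $N$ and $n$ of the $x_i$, and at most $J-\gamma$ zeros of $S$. So each slope $-j$ of $W_{\tilde g}$ there satisfies
$$J<N+\gamma\leq j\leq n+J.$$
All $v(x_i)$ are integers, so $\tilde g$ has a Laurent expansion between any two consecutive integers. The operator $\theta$ multiplies its term in $z^{-j}$ by $-(j+\lambda)$. By \eqref{near} and continuity,
$$W_{\tilde g}\leq W_{\theta\tilde g}\leq W_{\tilde g}+L\quad\text{on }[1,\rho].$$
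The remainder is $b=h-\theta\tilde g=h_{-J}z^{-J}+\sum_{j\geq0}h_jz^j$. On $[1,\rho]$ we have
$$W_b(r)\geq v(M_m)-Jr,\qquad W_{\tilde g}(r)\leq v(M_m)-m-J(r-1).$$
Hence $W_b-W_{\tilde g}\geq m-J\geq\delta>L$, and so $W_h=W_{\theta\tilde g}$ on $[1,\rho]$. On $(\rho-1,\rho)$ the slope of $W_h$ is at least $Z-2N$. Therefore
$$Z-2N\leq W_h(\rho)-W_h(\rho-1)\leq L-N-\gamma.$$
Together with \eqref{gamma}, this proves \eqref{upper}.
\end{proof}

\begin{corollary}\label{global}
Let $F\in K[z]$ have degree $n$ and $n$ distinct roots in $K\setminus\{\pm1\}$. Let $0\neq T\in K[z]$ be prime to $F$, and let $a,b\in\Z_3$. Suppose that
$$\frac{T(z)\,dz}{(z-1)^a(z+1)^bF(z)^2}$$
has no residue at any root of $F$. Then $n-\deg T\leq4q-5+(4q+4)\ell(n)$. If $K=\Q_3$, then also $n\leq10+4\deg T$.
\end{corollary}
\begin{proof}
The $q+1$ residue discs cover $\mathbb P^1(K)$, and $1,-1,\infty$ lie in different discs. On these three, use the coordinates $z-1$, $z+1$, $1/z$ and apply Lemma~\ref{singular}. On the other $q-2$, apply Lemma~\ref{rolle}(2). This is legitimate because $(1+cz)^\lambda$ is a unit of $\mathcal B$ when $v(c)\geq0$ and $\lambda\in\Z_3$. The discs contain at most $\deg T$ roots of $T$ in total, so the claims follow by addition.
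\end{proof}

\section{Strength and degree}
Put $n=|A(X)|$ and $F(z)=\prod_{\alpha\in A(X)}(z-\alpha)$. The following lemma is a variant of Stieltjes' electrostatic description of the zeros of Jacobi polynomials \cite[Section 6.7]{Sz}.

\begin{lemma}\label{form}
Let $t\geq2$. There is a polynomial $T$ over $\Q(A(X))$, with no root in $A(X)\cup\{1\}$, such that
$$\frac{T(z)\,dz}{(z-1)^{(d+1)/2}(z+1)^{(d-1)/2+s-n}F(z)^2}$$
has no residue at any point of $A(X)$. It satisfies $\deg T\leq n-k$, with equality unless $X$ is a $(t+1)$-design.
\end{lemma}
\begin{proof}
Put $M_j=\int(1-u^2)u^j\,d\nu$ and
$$g(z)=\sum_{\alpha\in A(X)}\frac{(1-\alpha^2)\nu(\{\alpha\})}{z-\alpha},\qquad H=(z^2-1)g'-(d-1)zg+d-1.$$
Since $M_0=(d-1)/d$, the expansion of $H$ at infinity is
$$H=\sum_{j\geq1}\bigl((j-1)M_{j-2}-(j+d)M_j\bigr)z^{-j}.$$
The measure $(1-u^2)\,d\mu$ has density proportional to $(1-u^2)^{(d-1)/2}$. By integration by parts, its moments make all these coefficients vanish. So the coefficients of $H$ vanish for $j\leq t-2$, and the next one vanishes exactly when $X$ is a $(t+1)$-design. Thus $HF^2$ is a polynomial of degree at most $2n+1-t$, with equality unless $X$ is a $(t+1)$-design.

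The function $H$ has a double pole at each $\alpha\in A(X)$. The function $H(z^2-1)^{-(d+1)/2}$ differs from the derivative of $g(z^2-1)^{-(d-1)/2}$ by a function regular at $\alpha$, so it has no residue there. Finally, $\int u\,d\nu=0$ gives $H(\pm1)=2(d-1)\nu(\{\pm1\})$. Take $T=HF^2$ if $s=n+1$, and $T=HF^2/(z+1)$ if $s=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strength}]
We may assume $t\geq2$, so that $n\geq1$. Lemma~\ref{form} gives $k\leq n-\deg T\leq n$. Its residue conditions are algebraic identities, so they are preserved by field embeddings.

Suppose that $4k\geq3n+11$. Then $n\geq11$, $k\geq11$ and $2k\geq n+7\geq s+6$. By Theorem~\ref{rational}(2), $A(X)\subset\Q$. Corollary~\ref{global} with $K=\Q_3$ gives $n\leq10+4(n-k)$, a contradiction.

For the logarithmic bound we may assume $k\geq30$. By Theorem~\ref{rational}(1), $\Q(A(X))$ embeds in $K=\Q_3(\sqrt{-1},\sqrt3)$, for which $q=9$ and $e=2$. Corollary~\ref{global} gives $k\leq31+80\log_3n$.
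\end{proof}

Since $n\leq s$, we obtain the following consequence.

\begin{corollary}
For $d\geq3$, every $t$-design of degree $s$ satisfies $4t\leq7s+10$. In particular, $t\geq2s-2$ implies $s\leq18$.
\end{corollary}

\section{Sharp configurations}
Following Cohn-Kumar \cite{CK}, we call a $(2s-1)$-design of degree $s$ a sharp configuration. In this section $v$ is the $2$-adic valuation, and parity and congruences refer to $\Z_2$.

Consider finitely many points $a\in\mathbb P^1(\Q_2)$ with charges $c_a\in\frac12\Z$ of sum $2$. Some finite points of charge $2$ are called nodes, and all other points are called marked. We assume that every node $x$ satisfies
\begin{equation}\label{eq}
\sum_{a\neq x,\infty}\frac{c_a}{x-a}=0.
\end{equation}
This says that $\prod_{a\neq\infty}(z-a)^{-c_a}dz$ has no residue at $x$. We may therefore make fractional linear changes of coordinate.

The shell $S_j=\{z\in\Q_2\mid v(z)=j\}$ is the disc $2^j+2^{j+1}\Z_2$. Its charge is the sum of the charges in it. We call it plain if it contains a node and no marked point. A gap is a maximal run of consecutive shells without marked points. For a given shell $S_j$ and $m\geq1$, put
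$$Q=\sum_{v(a)>j}c_a,\qquad I_m=\sum_{v(a)>j}c_a(a/2^j)^m,\qquad O_m=\sum_{v(a)<j}c_a(2^j/a)^m,$$
where $\infty$ contributes $0$.

\begin{lemma}\label{shell}
Let $S_j$ be plain.
\begin{enumerate}
\item It has at most two nodes. If it has two nodes $x,y$, then $v(x-y)=j+1$.
\item If $Q$ and all $I_m,O_m$ are even, it has one node. If moreover $4$ divides all $I_m,O_m$, then $4\mid Q$.
\item If $Q$ is odd and $I_m,O_m\in2^{m+1}\Z_2$ for all $m$, it has two nodes, and $Q+1\equiv O_2-I_2\pmod{16}$.
\item Suppose in $(3)$ that $Q=-1$ and all $I_m=0$. Suppose also that $O_m=2^{hm}o_m$ with $h\geq1$, where the $o_m$ are even and mutually congruent modulo $4$. Then $16\mid o_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale so that $j=0$. If there are at least two nodes, choose $x,y$ among them with $w=v(x-y)$ maximal. Subtracting their equations \eqref{eq} gives
$$4=\sum_{a\neq x,y,\infty}\frac{c_a(x-y)^2}{(x-a)(y-a)}.$$
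The residue field has two elements, so any other node $a$ of the shell has $v(x-a),v(y-a)<w$. Its term is divisible by $8$. All remaining terms have valuation at least $2w-1$. Hence $w=1$, which proves (1).

For a unit $x$, put
$$\Phi(x)=x\sum_{a\notin S_0\cup\{\infty\}}\frac{c_a}{x-a}=Q+\sum_{m\geq1}(I_mx^{-m}-O_mx^m).$$
A single node satisfies $\Phi(x)=0$. For two nodes, $\Phi(x)=-2x/(x-y)$ and $\Phi(y)=2y/(x-y)$ are units. This proves (2) and the first part of (3). For two nodes we also get $v(x+y)=v(\Phi(x)-\Phi(y))$ and
\begin{equation}\label{sum}
2(Q+1)=\sum_{m\geq1}\bigl(O_m(x^m+y^m)-I_m(x^{-m}+y^{-m})\bigr).
\end{equation}
In (3) it follows that $8\mid x+y$, so the terms with $m\neq2$ are divisible by $32$. Squares of units are $1$ modulo $8$, and the congruence follows.

In (4), suppose that $2^b$ divides all $o_m$, where $b=1$ or $2$. Then $v(x+y)\geq h+b+1$. The terms of \eqref{sum} with $m\neq2$ have valuation at least $2h+2b+1$. The term with $m=2$ has valuation $2h+v(o_2)+1$, so $v(o_2)\geq2b$. Apply this first with $b=1$ and then with $b=2$.
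\end{proof}

\begin{lemma}\label{gap}
Suppose that $c_0$ is odd and that all points other than $0,\infty$ have even charge.
\begin{enumerate}
\item Each plain shell has two nodes and $Q\equiv-1\pmod8$. Each gap has at most two nodes.
\item If $c_0=-1$ and the innermost occupied shell is plain, then the next occupied shell has charge $C\equiv0\pmod8$.
\end{enumerate}
If every shell has charge divisible by $4$, both congruences hold modulo $16$.
\end{lemma}
\begin{proof}
Lemma~\ref{shell}(3) applies. Modulo $16$, $I_2$ and $O_2$ are four times the charges of the two adjacent shells. Two successive plain shells in one gap would have values of $Q$ differing by $4$. This proves (1).

In (2), let the two shells be $S_j$ and $S_{j-h}$, and let $C'$ be the charge of $S_{j-h-1}$. Then $o_m\equiv C\pmod4$ and $o_2\equiv C+4C'\pmod{16}$. Apply Lemma~\ref{shell}(4).
\end{proof}

\begin{lemma}\label{disc}
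Suppose that all charges are integers, and that all charges in a disc $S\subset\Q_2$ are even.
\begin{enumerate}
\item If $S$ has one marked point, it has at most two nodes. If it has two nodes, its charge is $4$ modulo $16$.
\item If $S$ has two marked points, it has at most four nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
Arrange that $S=2\Z_2$ and that $0$ is marked. By Lemma~\ref{shell}(2), a plain shell $S_j\subset S$ has one node, and $4\mid Q$ if $j\geq2$. Passing a node changes $Q$ by $2$. So a run of shells with $j\geq2$ and no marked point has at most one node.

In (1) there are therefore at most two nodes. If there are two, they satisfy $v(y)=1$ and $v(x)\geq2$. Put $o_m=\sum_{a\notin S}c_aa^{-m}$, so that $o_1\equiv o_2\pmod2$. Adding the two equations \eqref{eq} gives
$$c_0\Bigl(\frac1x+\frac1y\Bigr)=2o_1+o_2(x+y)+o_3(x^2+y^2)+\dots\equiv0\pmod4.$$
Since $v(1/x+1/y)\leq-2$, we obtain $16\mid c_0$.

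In (2), let the other marked point lie in $S_i$. The shells with $j>i$ have at most one node in total, and those with $1\leq j<i$ have at most two. Moving the origin to the other marked point shows that $S_i$ has at most one.
\end{proof}

\begin{theorem}\label{sharp}
Every sharp configuration in $S^{d-1}$ with $d\geq3$ has degree $s\leq6$.
\end{theorem}
\begin{proof}
Suppose that $X$ is sharp and $s\geq7$. If $X$ is a $2s$-design or has the inner product $-1$, then it is tight \cite[Sections 6, 7]{DGS}. Tight designs with $d\geq3$ have strength at most $11$ \cite{BD1,BD2}, so neither case occurs. By \cite{BNS}, the inner products are rational whenever $d\geq3$, $s\geq6$ and $t\geq2s-2$.

In Lemma~\ref{form} we now have $n=s$ and $\deg T=1$. Let $\xi$ be the root of $T$. Then \eqref{eq} holds with $A(X)$ as the set of nodes and with the marked points
$$c_1=\frac{d+1}2,\qquad c_{-1}=\frac{d-1}2,\qquad c_\xi=-1,\qquad c_\infty=3-2s-d.$$
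The only possible coincidence is $\xi=-1$, and in that case we add the two charges. We show that there are at most six nodes.

\medskip
\noindent\emph{Case 1: $d$ is odd.}
If $\xi=-1$, there are three marked points. If their charges are all even, put them in the three residue classes of $\mathbb P^1(\Q_2)$ and apply Lemma~\ref{disc}(1) to each class. Otherwise put the two odd charges at $0,\infty$, and apply Lemmas~\ref{gap}(1) and \ref{disc}(1). Either way $s\leq6$.

Let $\xi\neq-1$. Exactly one of $\pm1$ has odd charge. Move that point to $\infty$ and move $\xi$ to $0$. The other two marked points have even charges, so Lemma~\ref{gap} applies.

Suppose that they lie in one shell, of charge $C$. It has at most four nodes. If both gaps had nodes, Lemma~\ref{gap} would give $C\equiv0$ and $3+C\equiv-1\pmod8$, which is impossible. So $s\leq6$.

Suppose that they lie in two shells, with charges $C_1$ (inner) and $C_2$ (outer). Each shell has at most two nodes, so at least two of the three gaps have nodes. As above, the inner and middle gaps cannot both have nodes. So exactly one of them has nodes, and so has the outer gap. In either case Lemma~\ref{gap} gives
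$$C_1\equiv0,\qquad4+C_1+C_2\equiv0\pmod8.$$
Every shell now has charge divisible by $4$, so these congruences hold modulo $16$. Thus neither $C_1$ nor $C_2$ is $4$ modulo $16$. By Lemma~\ref{disc}(1), $s\leq4+1+1$.

\medskip
\noindent\emph{Case 2: $d$ is even.}
We keep the original coordinate. We need the integrality of the Larman-Rogers-Seidel ratios, in the form due to Nozaki \cite{Noz}:
\begin{equation}\label{lrs}
K_\alpha=\prod_{\beta\in A(X)\setminus\{\alpha\}}\frac{1-\beta}{\alpha-\beta}\in\Z\qquad(\alpha\in A(X)).
\end{equation}
Indeed, $A_\alpha+K_\alpha I$ is an entrywise polynomial of degree $s-1$ in the Gram matrix. Its rank is at most $h_0+\dots+h_{s-1}<2\binom{d+s-2}{s-1}\leq|X|$, by the lower bound for $(2s-1)$-designs \cite{DGS}. So $-K_\alpha$ is a rational eigenvalue of an integer matrix.

We claim that $\Z_2$ contains at most two nodes, and none if $\xi\notin\Z_2$.

An odd node $x$ lies in a shell $v(z-\epsilon)=\rho$ with $\epsilon=\pm1$ and $\rho\geq2$. The term $c_\epsilon/(x-\epsilon)$ of \eqref{eq} has valuation $-\rho-1$. If the shell were plain, all other terms would have valuation at least $-\rho$, by Lemma~\ref{shell}(1). Hence the shell contains $\xi$, and all odd nodes lie in this one shell. Distinct odd nodes $\alpha,\beta$ then satisfy $v(\alpha-\beta)>\rho\geq v(1-\beta)$, while the remaining factors of $K_\alpha$ are units. By \eqref{lrs}, there is at most one odd node, and there is none unless $\xi$ is a unit.

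At an even node $x$, the points $\pm1$ contribute the unit $(dx+1)/(x^2-1)$ to \eqref{eq}. Suppose first that $\xi$ is a unit and that there is more than one even node. Then $2\Z_2$ is a plain shell about $1$, so it has two nodes $x,y$, with $v(x-y)=1$. The terms from $y$ and $\xi$ are units, and all further terms are even. The sum is odd, a contradiction. Suppose next that $\xi$ is not a unit. There is no odd node, so \eqref{lrs} allows at most one even node. If $\xi\notin\Z_2$, the sum \eqref{eq} at that node would again be odd. The claim is proved.

Note that $c_1+(-1)^mc_{-1}$ is an integer for every $m$. If $\xi\in\Z_2$, Lemma~\ref{shell}(3) therefore applies to each plain shell $S_{-j}$ with $j\geq2$. As in Lemma~\ref{gap}(1), these shells have at most two nodes in total. Each of $S_{-1}$ and $\Z_2$ has at most two, so $s\leq6$.

Finally let $v(\xi)=-i<0$, and put $S=\{z\in\Q_2\mid v(z)>-i\}$. By Lemma~\ref{shell}(2), each plain shell $S_{-j}$ with $1\leq j<i$ has one node, and $4\mid Q$ if $2\leq j\leq i-2$. So $S$ has at most three nodes, and it has three only if $i\geq4$.

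Move $\xi$ to $0$ by a translation. Then $S$ becomes the shell $S_{-i}$, with one gap on each side. Replacing the two half-integral charges by the even charge $d$ at one of their positions changes each sum $\sum_{a\in S}c_a(2^ia)^m$, $m\in\Z$, by a multiple of $2^i$. The proof of Lemma~\ref{gap}(1) uses these sums only modulo $2$, so each gap has at most two nodes. The proof of Lemma~\ref{gap}(2) uses them only modulo $16$. So if $i\geq4$, the two gaps cannot both have nodes, as in Case 1. Therefore $s\leq\max\{2+4,\,3+2\}=6$.
\end{proof}

A $12$-design of degree $6$ would be tight, and is excluded by \cite{BD1}. We obtain the following result.

\begin{corollary}
For $d\geq3$, a sharp configuration has degree at most $6$ and strength at most $11$. The minimal vectors of the Leech lattice attain both bounds.
\end{corollary}

\end{document}
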